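\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\FC}{F_{Cyc}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\term}[1]{\textit{#1}}
\let\sma\wedge
\let\iso\cong

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
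\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{A short proof of the corepresentability of $TC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell proved that, up to completion, the sphere spectrum
corepresents $TC(-;p)$ in the homotopy category of $p$-cyclotomic spectra
and $TC$ in the homotopy category of cyclotomic spectra.  We give one short
proof of both statements.  The homotopy limit that defines $TC$ is isomorphic
to the spectrum of cyclotomic maps out of a homotopy colimit of circles.
After smashing with a Moore space, this object is homotopy equivalent to a
cofibrant model of the sphere.  The argument uses neither a model structure on
cyclotomic spectra nor a formula for their derived mapping spectra.
\end{abstract}

\maketitle

\section{Introduction}

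Topological cyclic homology ($TC$) was introduced by B\"okstedt, Hsiang, and
Madsen~\cite{BHM} as a computable approximation to algebraic $K$-theory.  Its
input is a cyclotomic spectrum $X$: an equivariant spectrum for the circle
group $\T$, with maps that identify $X$ with its geometric fixed points for
the finite subgroups $C_n$.  Its output is the homotopy limit of the fixed
point spectra $X^{C_m}$ over a category $\bI$ of Frobenius and restriction
maps.

Kaledin conjectured~\cite[7.9]{Kaledin} that, up to completion, this homotopy
limit is the spectrum of maps from the sphere spectrum $S$ to $X$.  Blumberg
and Mandell built a homotopy theory in which the conjecture can be stated, and
they proved it~\cite[1.4, 6.16]{BM}.  We give a shorter proof of their
theorem.

\begin{thm}[Blumberg--Mandell]\label{thm:main}
For $p$-cyclotomic spectra $T$, there is a canonical natural map
\[
\dR\FC(S,T)\longrightarrow \dR TC(T;p)
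\]
from the derived mapping spectrum to the right derived functor of $TC(-;p)$,
and it becomes an isomorphism in the stable category after $p$-completion.
For cyclotomic spectra $T$, there is likewise a canonical natural map
$\dR\FC(S,T)\to \dR TC(T)$, and it becomes an isomorphism after completion at
each prime.
\end{thm}

The original proof has four stages.  It sets up a spectral model structure,
using a theorem on geometric fixed points of smash
products~\cite[\S5, App.~A]{BM}.  It expresses derived mapping spectra as
homotopy equalizers~\cite[5.12, 5.13]{BM}.  It evaluates this expression on a
telescope of orbits and compares the result with the homotopy limit over
$\bI$~\cite[6.7]{BM}.  Finally, it passes from the telescope to $S$ by means of
a second, $p$-complete, model structure~\cite[6.8--6.10]{BM}.  The integral
case needs further arguments at the second and third stages.

Later work has extended the formula for mapping spectra~\cite{BM24} and has
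recast the subject in $\infty$-categorical terms~\cite{BG,NS,AMGR}.  Barwick
and Glasman~\cite{BG} describe cyclotomic spectra as homotopy fixed points for
the action of the geometric fixed point functors.  The formula for mapping
spectra is formal in that description, but to reach Theorem~\ref{thm:main} one
then needs their comparison theorem with the point-set category.  Nikolaus and
Scholze~\cite{NS} define $TC$ as a mapping spectrum in a different category,
and compare it with the classical functor on bounded below spectra.

Our argument starts from the definition of $TC$.  In the point-set category of
pre-cyclotomic spectra, each functor $X\mapsto X^{C_m}$ is corepresented by the
suspension spectrum of a finite union of circles.  By the Yoneda lemma these
objects form a diagram on $\bI^{\op}$, and its homotopy colimit $Q$
corepresents $TC$ up to isomorphism.  The circles in this diagram are indexed
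by a directed poset, so the homology of $Q$ can be read off.  This leads to the
following point-set statement, which implies Theorem~\ref{thm:main}.  We state
it in the $p$-typical case.  It also holds in the integral case, with $TC$ in
place of $TC(-;p)$ and with (iii) valid for every prime.

\begin{thm}\label{thm:pointset}
Let $\epsilon\colon\tS\to S$ be a cofibrant replacement.  There is a map
$c\colon Q\to S$ of pre-$p$-cyclotomic spectra with the following properties.
\begin{enumerate}
\item For all pre-$p$-cyclotomic spectra $X$, there is a natural isomorphism
of orthogonal spectra $\FC(Q,X)\iso TC(X;p)$.
\item Up to homotopy, there is exactly one map $f\colon Q\to\tS$ with
$\epsilon f\simeq c$.
\item For the Moore space $P=S^2\cup_p e^3$, the map
$f\sma P\colon Q\sma P\to\tS\sma P$ is a homotopy equivalence of
pre-$p$-cyclotomic spectra.
\end{enumerate}
\end{thm}

Two ideas come from Blumberg and Mandell.  The free objects are the ones they
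use as cells~\cite[5.1, 5.2]{BM}, and their proof also rests on the mod $p$
acyclicity of the telescope of the orbits $\T/C_{p^j}$~\cite[6.8]{BM}.  The
simplification comes from applying the free objects to the whole of $\bI$.
This makes (i) formal and reduces (iii) to the Whitehead theorem for spaces.
We cite~\cite{BM} only for definitions and attribution.

Section~\ref{sec:review} reviews the definitions, Section~\ref{sec:whitehead}
proves an elementary lemma, and Section~\ref{sec:corep} proves the two
theorems.  So that the meaning of Theorem~\ref{thm:main} does not depend on
the model structure either, Appendix~\ref{app} checks directly that fibrant
replacements exist and that $\dR\FC$ computes maps in the homotopy category.

\section{Review of cyclotomic and pre-cyclotomic spectra}\label{sec:review}

This section recalls the terms that appear in Theorem~\ref{thm:main}.  The
definitions are those of~\cite{BM}, written out one space at a time as
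in~\cite[\S4]{BM12}.

We treat the two cases together.  Let $M$ be either $\{1,p,p^2,\dotsc\}$ or
the set of all positive integers, ordered by divisibility.  The indices
$d,e,m,n,r,s$ always lie in $M$.  In the first case, ``cyclotomic'' and
``$TC$'' stand for ``$p$-cyclotomic'' and ``$TC(-;p)$''.

Spaces are compactly generated and weak Hausdorff.  For a $\T$-space or
$\T$-representation $K$, write $K^{[n]}$ for $K^{C_n}$ with $z\in\T$ acting
through any $n$-th root of $z$, so that $(K^{[n]})^{[m]}=K^{[mn]}$.  Let
$\T(d)$ be the unit circle with $z$ acting as multiplication by $z^d$.  This
is a model of $\T/C_d$, and $\T(d)^{[n]}$ is $\T(d/n)$ if $n\mid d$ and is
empty otherwise.  We use freely that $C_n$-fixed points commute with smash
products, wedges, geometric realization, pushouts along closed inclusions, and
sequential colimits of closed inclusions (see~\cite[App.~B]{Schwede}).

For orthogonal $\T$-representations $V$ and $W$, let $\sJ(V,W)$ be the Thom
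space of pairs $(i,u)$, where $i\colon V\to W$ is a linear isometric embedding
and $u\perp i(V)$.  An orthogonal $\T$-spectrum $X$ consists of based
$\T$-spaces $X(V)$ and associative, unital $\T$-maps
$\sJ(V,W)\sma X(V)\to X(W)$~\cite[II.4.3]{MM}.  Restriction to fixed subspaces
gives maps $\phi\colon\sJ(V,W)^{[n]}\to\sJ(V^{[n]},W^{[n]})$.

\begin{defn}\label{defn:precyc}
A \term{pre-cyclotomic spectrum} is an orthogonal $\T$-spectrum $X$ with based
$\T$-maps $t_n\colon X(V)^{[n]}\to X(V^{[n]})$ such that
\[
t_1=\id,\qquad t_mt_n=t_{mn},\qquad t_n(\alpha x)=\phi(\alpha)\,t_n(x)
\]
for $\alpha\in\sJ(V,W)^{C_n}$ and $x\in X(V)^{C_n}$.  We write $\Map(A,X)$ for
the space of maps of orthogonal $\T$-spectra that commute with the $t_n$.  A
\term{homotopy} is a path in this space.
\end{defn}

The geometric fixed point spectrum $\Phi^{C_n}X$ is defined as a left Kan
extension along $\phi$~\cite[V.4.3]{MM}.  Thus $t_n$ amounts to a map from
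$\Phi^{C_n}X$, with the rescaled action, to $X$, and we recover the categories
of~\cite[4.1, 4.7]{BM}.  The sphere $S$ has $S(V)=S^V$ and $t_n=\id$.

Colimits of the kinds listed above are formed spacewise in pre-cyclotomic
spectra.  So are $\Omega X$ and $X\sma K$, for a based space $K$ with trivial
action.  The shift $\sh^WX$ is given by $V\mapsto X(V\oplus W)$.  For
$W=\bR^k$ it is pre-cyclotomic, because
$(V\oplus\bR^k)^{[n]}=V^{[n]}\oplus\bR^k$.

\begin{defn}
The \term{mapping spectrum} $\FC(A,X)$ is the orthogonal spectrum
\[
\bR^k\longmapsto\Map(A,\sh^{\bR^k}X).
\]
\end{defn}

This is the equalizer of~\cite[4.2]{BM}.  Indeed, the $k$-th space of that
equalizer consists of the $\T$-maps $A\sma F_{\bR^k}S^0\to X$ whose adjoints
$A\to\sh^{\bR^k}X$ commute with the structure maps.

\begin{defn}
Let $\bI$ be the category with objects $M$ and with a morphism
$F_rR_s\colon mrs\to m$ for each $r,s$; composition multiplies the subscripts.
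The orthogonal spectra $X^{C_m}\colon\bR^k\mapsto X(\bR^k)^{C_m}$ form a functor
on $\bI$, where $F_r$ is the inclusion of fixed points and $R_s$ is given by
$t_s$.  We set
\[
TC(X)=\holim_{\bI}X^{C_m},
\]
using the Bousfield--Kan formula~\cite[XI]{BK} at each level.
\end{defn}

Next come the free objects.

\begin{cons}\label{cons:free}
Let $L_{V,m}$ be the pre-cyclotomic spectrum with
\[
L_{V,m}(W)=\bigvee_{de=m}\sJ(V^{[e]},W)\sma\T(d)_+.
\]
The summand $(d,e)$ has no $C_n$-fixed points besides the basepoint unless
$n\mid d$, and in that case $t_n$ maps it to the summand $(d/n,en)$ by
$\phi\sma\id$.  Let $g_m\in L_{V,m}(V)^{C_m}$ be the point $\id_V\sma 1$ of the
summand $(m,1)$.
\end{cons}

\begin{lem}\label{lem:free}
Evaluation at $g_m$ is a homeomorphism $\Map(L_{V,m},X)\iso X(V)^{C_m}$.
\end{lem}

\begin{proof}
As an orthogonal $\T$-spectrum, the summand $(d,e)$ is freely generated by the
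$C_d$-fixed point $t_eg_m$ at level $V^{[e]}$.  A map sending $g_m$ to $x$ must
therefore be given on this summand by
\[
\alpha\sma z^d\longmapsto\alpha(z\cdot t_ex).
\]
This formula is well defined and continuous in $x$.  It commutes with $t_n$
because, for $n\mid d$ and $\alpha$ fixed by $C_n$, we have
$t_n(\alpha(z\cdot t_ex))=\phi(\alpha)(z^n\cdot t_{en}x)$.
\end{proof}

\begin{defn}
A map of pre-cyclotomic spectra is a \term{level equivalence} if each
$X(V)^{C_m}\to Y(V)^{C_m}$ is a weak equivalence of spaces.  It is a \term{weak
equivalence} if it induces isomorphisms on the equivariant stable homotopy
groups $\pi^{C_m}_*$ for all $m$.

We call $X$ \term{fibrant} if each map
$X(V)^{C_m}\to(\Omega^WX(V\oplus W))^{C_m}$ is a weak equivalence.  A
\term{cell complex} is the colimit of a sequence $*=A_0\to A_1\to\dotsb$ in
which each map is a pushout of a wedge of \term{cells}
\[
L_{V,m}\sma S^{q-1}_+\longrightarrow L_{V,m}\sma D^q_+,\qquad q\geq0.
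\]
A retract of a cell complex is \term{cofibrant}.

Finally, $X$ is \term{cyclotomic} if the $t_n$ induce isomorphisms
$\pi_*^{\Phi C_{mn}}X\to\pi_*^{\Phi C_m}X$ on the geometric homotopy groups,
which are those of the spaces $X(V)^{C_m}$ stabilized with respect to the
spheres $S^{V^{C_m}}$.
\end{defn}

A map is a weak equivalence exactly when it induces isomorphisms on all the
$\pi_*^{\Phi C_m}$~\cite[3.3.10]{Schwede}.  Hence being cyclotomic is invariant
under weak equivalence, and between cyclotomic spectra the weak equivalences
are just the non-equivariant ones.  The homotopy category is obtained by
inverting them.

The small object argument gives a cell complex $\tS$ and a map
$\epsilon\colon\tS\to S$ with the right lifting property for the cells.  By
Lemma~\ref{lem:free}, $\epsilon$ is a level equivalence.  We call any level
equivalence from a cofibrant object to $S$ a \term{cofibrant replacement}.  For
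a weak equivalence $T\to T'$ with $T'$ fibrant, the derived functors in
Theorem~\ref{thm:main} are by definition~\cite[\S\S5--6]{BM}
\[
\dR\FC(S,T)=\FC(\tS,T'),\qquad \dR TC(T)=TC(T').
\]

\section{A Whitehead theorem for pre-cyclotomic spectra}\label{sec:whitehead}

The only property of cofibrant objects that concerns their mapping spaces, and
that we need, is the following.  It is the analogue of $K$-projectivity for
chain complexes~\cite{Spaltenstein}.

\begin{defn}
A pre-cyclotomic spectrum $A$ is \term{projective} if $\Map(A,-)$ takes level
equivalences to weak equivalences of spaces.
\end{defn}

\begin{lem}\label{lem:whitehead}\leavevmode
\begin{enumerate}
\item If $A$ is cofibrant, then $A$ is projective and each $A(W)^{C_n}$ is
well-based.
\item If $A$ is projective and $K$ is a finite based CW complex, then
$A\sma K$ is projective.
\item A level equivalence between projective objects is a homotopy
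equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), both conclusions pass to retracts, so let $A$ be a cell complex.  Then
$\Map(A,X)$ is the limit of the tower $\Map(A_j,X)$.  By Lemma~\ref{lem:free},
each map in the tower is pulled back from a product of Serre fibrations
$Y^{D^q}\to Y^{S^{q-1}}$ with $Y=X(V)^{C_m}$.  Products, pullbacks of
fibrations, and limits of towers of fibrations preserve weak equivalences, so
$A$ is projective.  The space $A(W)^{C_n}$ is built by attaching spaces
$J\sma D^q_+$ along $J\sma S^{q-1}_+$, where $J=L_{V,m}(W)^{C_n}$.  Each $J$ is
a finite wedge of Thom spaces over closed manifolds, so it is well-based, and
hence so is $A(W)^{C_n}$.

Part (ii) holds because $\Map(A\sma K,X)$ is the space of based maps from $K$
to $\Map(A,X)$.

For (iii), let $g\colon A\to B$ be the level equivalence.  Since $B$ is
projective, there is a map $h$ with $gh\simeq\id_B$.  Then $ghg\simeq g$, and
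since $A$ is projective, $hg\simeq\id_A$.
\end{proof}

\section{Corepresentability of $TC$}\label{sec:corep}

We now construct $Q$, compute its homology, and prove the theorems of the
introduction.

\begin{cons}\label{cons:Q}
Taking $V=0$ in Construction~\ref{cons:free} gives
\[
L_{0,m}=\Sigma^\infty_+O_m,\qquad
O_m=\coprod_{de=m}\T(d),\qquad t_n(d,e,z)=(d/n,en,z),
\]
where $(d,e,z)$ denotes the point $z$ of the summand $(d,e)$.  To the morphism
$F_rR_s\colon mrs\to m$ we assign the map
\[
O_m\longrightarrow O_{mrs},\qquad (d,e,z)\longmapsto(dr,es,z^r).
\]
These maps are equivariant, commute with the $t_n$, and define a functor on
$\bI^{\op}$.  Let
\[
E=\hocolim_{\bI^{\op}}O_m,\qquad
Q=\hocolim_{\bI^{\op}}L_{0,m}=\Sigma^\infty_+E.
\]
Collapsing $E$ to a point gives a map of pre-cyclotomic spectra
$c\colon Q\to S$.
\end{cons}

\begin{prop}\label{prop:corep}
There is a natural isomorphism $\FC(Q,X)\iso TC(X)$, and $Q$ is projective.
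\end{prop}

\begin{proof}
Lemma~\ref{lem:free}, applied to the shifts of $X$, gives
$\FC(L_{0,m},X)\iso X^{C_m}$.  The map assigned to $F_rR_s$ sends
$g_m=(m,1,1)$ to $(mr,s,1)=t_sg_{mrs}$, so it induces $x\mapsto t_sx$, which is
$F_rR_s\colon X^{C_{mrs}}\to X^{C_m}$.  Maps out of a Bousfield--Kan homotopy
colimit form the Bousfield--Kan homotopy limit, and so
\[
\FC(Q,X)\iso\holim_{\bI}\FC(L_{0,m},X)\iso\holim_{\bI}X^{C_m}.
\]
At level zero this reads $\Map(Q,X)\iso\holim_{\bI}X(0)^{C_m}$.  Homotopy
limits of spaces preserve weak equivalences, so $Q$ is projective.
\end{proof}

\begin{prop}\label{prop:acyclic}
For every prime $p\in M$ and all $V$ and $n$, the map
$c\colon Q(V)^{C_n}\to S(V)^{C_n}$ is an isomorphism on mod $p$ homology.
\end{prop}

\begin{proof}
The map in question is $E^{C_n}_+\sma S^{V^{C_n}}\to S^{V^{C_n}}$, so it suffices
to show that $E^{C_n}$ has the mod $p$ homology of a point.

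The $q$-simplices of the simplicial space defining $E$ are a disjoint union of
circles, one for each chain $m_0\to\dotsb\to m_q$ in $\bI^{\op}$ together with a
factorization $m_0=d_0e_0$.  A morphism $F_rR_s$ carries the summand $(d,e)$ to
the summand $(dr,es)$, and it is determined by these two pairs.  The circles
are therefore indexed by the chains $(d_0,e_0)\leq\dotsb\leq(d_q,e_q)$ in the
poset $M\times M$.  Such a chain contributes $\T(d_0)$, which is fixed by $C_n$
if $n\mid d_0$ and has no $C_n$-fixed points otherwise.  Thus
\[
E^{C_n}=\hocolim_{(d,e)\in nM\times M}\T(d),
\]
where $(d,e)\leq(dr,es)$ acts by a map of degree $r$.  The poset $nM\times M$ is
directed, so the homology of $E^{C_n}$ is the colimit of the homology of these
circles.  The transition maps are isomorphisms on $H_0$, and the map for
$(d,e)\leq(dp,e)$ is zero on $H_1(-;\bZ/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointset}]
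Part (i) is Proposition~\ref{prop:corep}.  Since $Q$ is projective and
$\epsilon$ is a level equivalence, $\Map(Q,\tS)\to\Map(Q,S)$ is a weak
equivalence.  This gives (ii).

For (iii), let $p\in M$ be prime.  By Proposition~\ref{prop:acyclic} and the
homotopy $\epsilon f\simeq c$, each map $f\colon Q(V)^{C_n}\to\tS(V)^{C_n}$ is an
isomorphism on mod $p$ homology.  Its source is well-based, and so is its
target, by Lemma~\ref{lem:whitehead}(i).  For any well-based $Y$, the space
$Y\sma P$ is simply connected, being the suspension of a path-connected
well-based space, and
\[
\widetilde H_*(Y\sma P;\bZ)\iso\widetilde H_{*-2}(Y;\bZ/p).
\]
The Whitehead theorem for spaces now shows that $f\sma P$ is a level
equivalence.  Its source and target are projective by
Lemma~\ref{lem:whitehead}(ii), so it is a homotopy equivalence by
Lemma~\ref{lem:whitehead}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
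For every pre-cyclotomic spectrum $X$, we have the natural map
\[
f^*\colon\FC(\tS,X)\longrightarrow\FC(Q,X)\iso TC(X).
\]
Let $p\in M$ be prime.  Applying the function spectrum functor $F(P,-)$ to
$f^*$ gives the map induced by $f\sma P$ on $\FC(-,X)$, which is a homotopy
equivalence by Theorem~\ref{thm:pointset}(iii).  For any orthogonal spectrum
$Y$, the spectrum $F(P,Y)$ is the homotopy fiber of multiplication by $p$ on
$\Omega^2Y$.  So $f^*$ is an equivalence mod $p$, that is, an equivalence after
$p$-completion.  Taking $X$ to be a fibrant replacement of $T$ gives the
required natural map of derived functors.

This map is canonical.  For fixed $\tS$, the map $f$ is independent of $T$ and
unique up to homotopy.  If $\epsilon'\colon\tS'\to S$ is another cofibrant
replacement, then by projectivity there is a map $u\colon\tS\to\tS'$ with
$\epsilon'u\simeq\epsilon$, unique up to homotopy.  It is a homotopy equivalence
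by Lemma~\ref{lem:whitehead}(iii), and $uf\simeq f'$ by
Theorem~\ref{thm:pointset}(ii).
\end{proof}

\begin{rem}
The same construction gives corepresenting objects before completion.  On
$C_m$-fixed points, $t_n\colon E^{[n]}\to E$ identifies $E^{C_{mn}}$ with the
part of $E^{C_m}$ indexed by the cofinal subposet $mM\times nM$ of $mM\times M$.
So $Q$ is cyclotomic, and it corepresents $\dR TC$ itself in the homotopy
category of cyclotomic spectra; compare~\cite[6.7, 6.15]{BM}.

If we use only the maps $R_s$ in Construction~\ref{cons:Q}, we get a projective
object corepresenting $TR$.  It is the suspension spectrum of
$\coprod_d\T(d)\times BM$, where $BM$ is the contractible classifying space of
the poset $M$.  Collapsing $BM$ is a level equivalence to
$\bigvee_d\Sigma^\infty_+\T/C_d$, which recovers~\cite[6.5, 6.12]{BM}.
\end{rem}

\appendix

\section{Fibrant replacement and the homotopy category}\label{app}

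Here we justify the description of the derived functors at the end of
Section~\ref{sec:review}.  The arguments are of a standard kind; for
$\Omega$-spectrum replacements of cyclotomic spectra,
see~\cite[\S2]{HM} and~\cite[\S4]{BM12}.  We use two facts about orthogonal
$\T$-spectra that involve no cyclotomic structure.
\begin{itemize}
\item[(a)] For every $X$ and every representation $W$, the natural map
$X\to\Omega^W\sh^WX$ is a weak equivalence~\cite[3.1.25]{Schwede}.
\item[(b)] A level equivalence is a weak equivalence, and a weak equivalence
between fibrant objects is a level
equivalence~\cite[III.3.3, III.3.4, IV.6.5]{MM}.
\end{itemize}

\begin{prop}\label{prop:fibrant}
There is an endofunctor $\Gamma$ of pre-cyclotomic spectra with fibrant values
and a natural weak equivalence $\eta\colon X\to\Gamma X$.
\end{prop}

\begin{proof}
Write $X_W=\Omega^W\sh^WX$.  An equivariant isometric embedding
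$i\colon W\to W'$ functorially induces a map $i_*\colon X_W\to X_{W'}$, given by
\[
(i_*g)(iw+u)=(\id\oplus i,u)\,g(w),\qquad w\in W,\quad u\perp i(W).
\]
Restricting a $C_n$-map $g\colon S^W\to X(V\oplus W)$ to fixed points and
applying $t_n$ defines a map
$\tau_n\colon X_W(V)^{[n]}\to X_{W^{[n]}}(V^{[n]})$.
Definition~\ref{defn:precyc} gives
\[
\tau_1=\id,\quad \tau_m\tau_n=\tau_{mn},\quad
\tau_n(\alpha g)=\phi(\alpha)\tau_n(g),\quad
\tau_ni_*=(i^{[n]})_*\tau_n.
\]

Let $\bC(j)$ be $\bC$ with $z$ acting by $z^j$, and let
$W_k=\bigoplus_{j=0}^k\bC(j)^k$.  The identifications $\bC(jn)^{[n]}=\bC(j)$ give
inclusions $i_n\colon W_k^{[n]}\to W_k$.  These satisfy $i_mi_n^{[m]}=i_{mn}$
and are compatible with $W_k\subset W_{k+1}$.  The maps $(i_n)_*\tau_n$ therefore
make
\[
X=X_{W_0}\longrightarrow X_{W_1}\longrightarrow X_{W_2}\longrightarrow\dotsb
\]
a sequence of pre-cyclotomic spectra.  Let $\Gamma X$ be its mapping telescope.
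By (a), the inclusion $\eta\colon X\to\Gamma X$ is a weak equivalence.

The $W_k$ exhaust a complete universe.  By compactness of spheres, the map
\[
\Gamma X(V)^{C_m}\longrightarrow(\Omega^W\Gamma X(V\oplus W))^{C_m}
\]
is given on $\pi_q$ by applying $\pi_q^{C_m}$ to
$\sh^VX\to\Omega^W\sh^W\sh^VX$.  This is an isomorphism by (a).  Other
basepoints need no separate check: a trivial line in $W_1$ makes all the spaces
and maps with $k\geq1$ into loop spaces and loop maps.  So $\Gamma X$ is
fibrant.
\end{proof}

For projective $A$, the functor $\FC(A,-)$ preserves level equivalences.  By
(b), $\FC(A,\Gamma(-))$ takes weak equivalences to level equivalences, and so it
is the right derived functor of $\FC(A,-)$.  This applies to $A=\tS$, and to
$A=Q$, where it gives $\dR TC$.

\begin{prop}\label{prop:ho}
Let $\aC$ be the category of cyclotomic spectra or of pre-cyclotomic spectra.
If $A\in\aC$ is projective and $X\in\aC$ is fibrant, then
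$\pi_0\Map(A,X)\to\Ho\aC(A,X)$ is a bijection.
\end{prop}

\begin{proof}
Homotopic maps agree in $\Ho\aC$, since $A\sma[0,1]_+\to A$ is a level
equivalence.  The functor $h(Y)=\pi_0\Map(A,\Gamma Y)$ inverts weak
equivalences, so it is defined on $\Ho\aC$.  Consider the natural maps
\[
a\colon\Ho\aC(A,Y)\to h(Y),\quad a(u)=h(u)[\eta_A],
\]
\[
b\colon h(Y)\to\Ho\aC(A,Y),\quad b[g]=\eta_Y^{-1}g.
\]
We have $ba=\id$ by the Yoneda lemma, and
\[
ab[g]=h(\eta_Y)^{-1}[\Gamma g\circ\eta_A]
=h(\eta_Y)^{-1}[\eta_{\Gamma Y}\circ g].
\]
Since $\eta_{\Gamma Y}$ is a level equivalence by (b), $ab$ is a bijection, and
hence so is $b$.  For fibrant $X$, the map $\eta_X$ is a level equivalence and
identifies $\pi_0\Map(A,X)$ with $h(X)$.
\end{proof}

For $A$ and $X$ as in the proposition, $\FC(A,X)$ is an $\Omega$-spectrum and
\[
\pi_{q-k}\FC(A,X)\iso\Ho\aC(A,\Omega^q\sh^{\bR^k}X).
\]
So $\dR\FC(S,T)$ computes the graded maps from $S$ to $T$ in the homotopy
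category.  It also follows that $\FC(-,X)$ takes weak equivalences between
projective objects to stable equivalences.  Any weak equivalence $A\to S$ with
$A$ cofibrant lifts to $\tS$, uniquely up to homotopy, and therefore gives the
same derived mapping spectrum.

\end{document}
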